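\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\Co{{\rm Co}_0}
\def\mon{2^{12}{:}M_{24}}
\def\S{{\mathcal S}}
\def\C{{\mathcal C}}
\def\O{{\mathcal O}}
\def\tr{{\rm tr}\,}
\def\rk{{\rm rk}\,}
\def\m#1{{\bf #1}}
\def\pf{\noindent{\bf Proof:\ }}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{comp}[thm]{Computation}

\title{Nine starting points for the fixed-point sublattices\\ of the Leech lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
H\"ohn and Mason showed that the Conway group has $290$ orbits on the fixed-point sublattices of
the Leech lattice. We prove by hand that all these lattices arise from nine explicit ones by
repeatedly taking the fixed points of a single isometry, and that the coinvariant lattice
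determines the orbit. This removes two of the three machine computations from their proof,
including the enumeration of $279{,}343$ classes of subgroups. The third, a closure test on the
$290$ lattices, is still needed and is quoted from their paper.
\end{abstract}

\section{Introduction}

Let $\Lambda$ be the \emph{Leech lattice} and $\Co=O(\Lambda)$ the \emph{Conway group}. A
\emph{fixed-point sublattice} is a lattice
$$\Lambda^H=\{v\in\Lambda\mid hv=v \hbox{ for all } h\in H\},\qquad H\subseteq\Co,$$
and its orthogonal complement in $\Lambda$ is the \emph{coinvariant lattice}. This note concerns
the proof of the following result of H\"ohn and Mason~\cite{HM}.

\begin{thm}\label{main}
The fixed-point sublattices of $\Lambda$ fall into exactly $290$ orbits under $\Co$.
\end{thm}

Their proof, which is the only one we know of, rests on three machine computations.
\begin{itemize}
\itemsep0em
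\item[(I)] The $279{,}343$ conjugacy classes of subgroups of $\mon$ other than $2$-groups are
enumerated~\cite{HM2}, and the fixed-point lattices of $3755$ of them are compared.
\item[(II)] The resulting list is closed under the operation $M\mapsto M^g$, where $g\in\Co$
stabilizes $M$. The process ends with $290$ lattices.
\item[(III)] For each entry, all even unimodular gluings with its coinvariant lattice are found by
a double coset calculation, in order to show that the entry represents only one orbit.
\end{itemize}
We replace (III) and (I) by two theorems whose proofs need no computer.

\begin{thm}\label{rigid}
Two fixed-point sublattices lie in the same $\Co$-orbit if, and only if, their coinvariant
lattices are isometric.
\end{thm}

Call a fixed-point sublattice $L$ \emph{initial} if it is not of the form $M^g$, with
$M\supsetneq L$ a fixed-point sublattice and $g\in\Co$ stabilizing $M$. By induction on the
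corank, every fixed-point sublattice is reached from an initial one in finitely many steps
$M\mapsto M^g$.

\begin{thm}\label{nine}
Every initial lattice other than $\Lambda$ is conjugate to $\Lambda^T$ for a subgroup
$T\subseteq M_{23}$ isomorphic to one of
$$A_5,\quad A_6,\quad A_7,\quad A_8,\quad L_2(7),\quad L_3(4),\quad M_{11},\quad M_{22}.$$
For each of these eight isomorphism types, the lattices $\Lambda^T$ lie in a single orbit.
\end{thm}

Thus it suffices to run (II) on nine lattices that can be written down directly.

\medskip

\emph{We fall short of a proof of Theorem~\ref{main} that is independent of~\cite{HM}.} The number
$290$ still comes from (II). We quote its outcome as Computation~\ref{closure} and have not
repeated it. The gain is that (I) and (III) disappear, at the price of a longer written argument.
Theorems~\ref{rigid} and~\ref{nine} use nothing from~\cite{HM} or~\cite{HM2}.

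\medskip

Several ideas come from earlier work. The alternative between coordinate frames and
$\S$-lattices is due to Curtis~\cite{Curtis}, and we use it much as in~\cite{HM}. Starting from
perfect subgroups is the principle of Neub\"user's cyclic extension method~\cite{Neu}. The use of
the permutation character of $M_{23}$ follows Mukai~\cite{Mukai}, and for the symplectic groups of
$K3$ surfaces uniqueness of the coinvariant lattice was proved by Hashimoto~\cite{Ha}. The
statement of Theorem~\ref{rigid} was observed in~\cite{HM} as a consequence of the
classification. Our proof of it adapts the chamber argument used in~\cite{GHV,Huy,MM,Zheng} to
construct embeddings into $\Lambda$, and may be known to experts. We have not found
Theorem~\ref{nine} in the literature.

\medskip

Section~\ref{coinv} contains the proof of Theorem~\ref{rigid}. Section~\ref{monomial} collects
facts about the monomial group, and Section~\ref{initial} applies them to prove
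Theorem~\ref{nine}. Theorem~\ref{main} is deduced in Section~\ref{count}. Character values, Schur
multipliers and maximal subgroups of simple groups are taken from the Atlas~\cite{Atlas}.

\section{Coinvariant lattices and their embeddings}\label{coinv}

For an even lattice $K$, let $A_K=K^*/K$ be the discriminant form and $\ell(A_K)$ its minimal
number of generators. Let $U$ be the hyperbolic plane, $w\in U$ a primitive isotropic vector, and
$N=\Lambda\oplus U$. We need two classical results.

\smallskip

\emph{Nikulin} (\cite{Nikulin}, Cor.~1.9.4 and Thm.~1.14.2). An even indefinite lattice $K$ with
$\rk K\geq \ell(A_K)+2$ is determined by its signature and $A_K$, and $O(K)\to O(A_K)$ is
surjective.

\smallskip

\emph{Conway} (\cite{CS}, Ch.~27). Let $W$ be generated by the reflections in the norm~$2$
vectors of $N$. It acts simply transitively on the chambers in the half of the light cone
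bordering on $w$. One chamber $D$ has as its simple roots the norm~$2$ vectors $r$ with
$(r,w)=-1$, and the stabilizers of $D$ and of $w$ in $O(N)$ coincide.

\medskip

\noindent{\bf Proof of Theorem~\ref{rigid}:\ } Necessity is clear. Let $L_1$, $L_2$ be fixed-point
sublattices with pointwise stabilizers $G_1$, $G_2\subseteq\Co$, and let
$\varphi:L_1^\perp\to L_2^\perp$ be an isometry. The orthogonal complement of $L_i^\perp$ in $N$
is $K_i=L_i\oplus U$, and $G_i$ is the pointwise stabilizer of $K_i$ in $O(N)$.

Since $N$ is unimodular, $\varphi$ induces an isometry $A_{K_1}\to A_{K_2}$. As
$\rk K_i\geq\ell(A_{K_i})+2$, this lifts to an isometry $K_1\to K_2$, which glues with $\varphi$
to some $\Phi\in O(N)$. Then $\Phi G_1\Phi^{-1}=G_2$. After a change of sign, $\Phi$ preserves
each half of the light cone.

Both $G_i$ fix $w$, so $G_2$ stabilizes $D$ and $\Phi D$. The element $\omega\in W$ with
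$\omega\Phi D=D$ is unique, and therefore commutes with $G_2$. Hence $\omega\Phi$ conjugates $G_1$
to $G_2$ and fixes $w$. The isometry it induces on $w^\perp/\Z w=\Lambda$ also conjugates $G_1$ to
$G_2$, and so maps $L_1$ onto $L_2$. \qed

\section{The monomial group and its subgroups}\label{monomial}

The following background is in~\cite{CS}, Chs.~10--12. Let $\C$ be the Golay code on a $24$-set
$\Omega$. The space $V=\Lambda\otimes\Q$ has an orthogonal basis $e_i$ ($i\in\Omega$) of norm
$1/8$. For $I\subseteq\Omega$, put $e_I=\sum_{i\in I}e_i$ and let $\varepsilon_I$ negate the
coordinates in $I$. Then $\Lambda$ is spanned by the vectors $2e_\O$, for octads $\O$, and the
vectors $e_\Omega-4e_i$.

A class in $\Lambda/2\Lambda$ contains either a vector of norm at most $6$, unique up to sign, or
exactly $48$ vectors of norm $8$, which form a \emph{frame}. The group $\Co$ is transitive on
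frames, and the stabilizer of $\{\pm 8e_i\}$ is
$$\Gamma=\mon=\{\varepsilon_c\pi\mid c\in\C,\ \pi\in M_{24}\}.$$
A bar denotes images in $M_{24}$. The numbers of fixed points of elements of $M_{24}$ are
$$\begin{array}{l|cccccc}
\hbox{order} & 2&3&4&5&7&\hbox{any other order}>1\\ \hline
\hbox{fixed points} & 8\hbox{ or }0& 6\hbox{ or }0& 4\hbox{ or }0&4&3&\hbox{at most }2
\end{array}$$
In $M_{23}$, the elements of order $2$, $3$, $4$, $6$, $8$ fix $8$, $6$, $4$, $2$, $2$ points of
$\Omega$ respectively.

The trace of $g\in\Gamma$ on $V$ counts the fixed points of $\bar g$ with signs, and all signs are
positive if $g$ has odd order. Since nonzero codewords have weight at least $8$, we get
$\tr g\leq 8$ for all $g\neq1$. An involution of $\Co$ has trace $8$, $0$, $-8$ or $-24$.

\smallskip

Let $H\subseteq\Gamma$. An orbit of $\bar H$ on $\Omega$ is \emph{twisted} if some element of $H$
negates some $e_i$ with $i$ in the orbit; this element can be taken of $2$-power order. Vectors in
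$V^H$ vanish on the twisted orbits, and each untwisted orbit contributes $1$ to $\dim V^H$.

\begin{lem}\label{untwist}
If $H\subseteq\Gamma$ has no twisted orbit and $\bar H$ has a fixed point, then $H$ is conjugate
in $\Gamma$ to a subgroup of $M_{23}$.
\end{lem}

\pf The group $H$ fixes a vector $\varepsilon_Ie_\Omega$. For $\varepsilon_c\pi\in H$ this means
$c=I+\pi I$, so $\bar H$ preserves the coset $I+\C$. The coset contains either a unique set $I'$
of size at most $3$, or the six tetrads of a sextet. In the second case let $I'$ be the tetrad
through a fixed point. In both cases $I'$ is $\bar H$-invariant. After conjugating by
$\varepsilon_{I+I'}$ we have $I=I'$, and then $c=\emptyset$ for every element of $H$. \qed

\medskip

We denote irreducible rational modules by their dimensions in bold type. For $A_5$ and $L_2(7)$,
the symbol $\m{6'}$ is the sum of the two complex representations of degree $3$.

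\begin{lem}\label{modules}
Let $T$ be a nonabelian composition factor of a subgroup of $M_{24}$, and let $Y$ be a rational
$T$-module of dimension at most $24$. Suppose that $Y^B\neq Y^T$ for every solvable
$B\subseteq T$. Then $T$ occurs below, and $Y$ has a submodule of the kind shown.
$$\begin{array}{c|c|c|c|c|c|c}
A_5&A_6&L_2(7)&A_7,\ A_8&L_2(11),\ M_{11}&L_3(4)&M_{22}\\ \hline
\m4+\m5&\m9&\m6+\m7&\m n,\ n\geq14&\m{10}+\m{11}&\m{20}&\m{21}
\end{array}$$
\end{lem}

\pf By the lists of maximal subgroups, $T$ is one of these nine groups or one of $L_2(23)$,
$M_{12}$, $M_{23}$, $M_{24}$. The hypothesis says that $Y$ shares a nontrivial constituent with
the permutation module on $T/B$, for every solvable $B$.

For $A_5$, the subgroups $A_4$ and $D_{10}$ give $\m1+\m4$ and $\m1+\m5$. For $A_6$, the subgroup
$3^2{:}4$ gives $\m1+\m9$. For $L_2(7)$, the subgroups $S_4$ and $7{:}3$ give $\m1+\m6$ and
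$\m1+\m7$.

For $A_7$ and $A_8$, the only nontrivial irreducible of dimension below $14$ is the deleted
permutation module, where a regular subgroup $7$ or $2^3$ has no fixed vector. The groups $L_3(4)$
and $M_{22}$ have only one nontrivial irreducible of dimension at most $24$.

For $M_{11}$, the subgroup $M_9{:}2$ gives $\m1+\m{10}+\m{44}$, and an element of order $11$ has
no fixed vector in $\m{10}$. So $Y$ contains $\m{10}$ and a different nontrivial constituent,
which can only be $\m{11}$.

For $L_2(q)$ with $q=11$ or $23$, a Borel subgroup gives $\m1+\m q$. A subgroup $A_4$ or $D_{24}$
acts regularly on the projective line, so it has no fixed vector in $\m q$. Hence $Y$ contains
$\m q$ and a different nontrivial constituent. This has dimension $10$ if $q=11$, and there is no
room for it if $q=23$.

For $M_{12}$, $M_{23}$ and $M_{24}$, the only nontrivial irreducibles available are the deleted
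permutation modules of the actions on $12$ points (two actions), $23$ points and $24$ points. The
following solvable subgroups are transitive in these actions and contradict the hypothesis: $A_4$
in a maximal $L_2(11)$, a group of order $23$, and $D_{24}\subseteq L_2(23)$. \qed

\section{Determination of the initial lattices}\label{initial}

Fix an initial lattice $L\neq\Lambda$. It is nonzero, since $0$ is the fixed lattice of $-1$. Let
$G$ be its pointwise stabilizer. We write $H^\infty$ for the last term of the derived series of a
group $H$, and put $P=G^\infty$.

\begin{lem}\label{perfect}
If $\Lambda^H=L$, then $\Lambda^{H^\infty}=L$. In particular $\Lambda^P=L$, and $L$ is not the
fixed lattice of a solvable group.
\end{lem}

\pf Choose a series $H^\infty=H_0\unlhd\cdots\unlhd H_n=H$ with $H_{i+1}=\langle H_i,g_i\rangle$.
Then $g_i$ stabilizes $\Lambda^{H_i}$ and $\Lambda^{H_{i+1}}=(\Lambda^{H_i})^{g_i}$. As $L$ is
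initial, $\Lambda^{H_{i+1}}=L$ implies $\Lambda^{H_i}=L$. \qed

\medskip

An \emph{$\S$-lattice} is a sublattice $S\subseteq\Lambda$ in which every vector has the form
$v+2u$ with $u$, $v\in S$ and $(v,v)\leq6$. There are exactly twelve orbits of
$\S$-lattices~\cite{Curtis}. Two of them are $E_6^*(3)$ and $A_4^*(5)$, where the number in
parentheses scales the form. These are the fixed lattices of elements of order $3$ and $5$, and
all their isometries extend to $\Lambda$; see~\cite{Curtis,Atlas,HaLa}.

\begin{prop}\label{frame}
The group $G$ is conjugate to a subgroup of $\Gamma$.
\end{prop}

\pf If some vector of $L$ is congruent modulo $2\Lambda$ to a vector of norm $8$, then $G$
stabilizes the corresponding frame. Otherwise each vector of $L$ is $v+2u$ with $u$,
$v\in\Lambda$ and $(v,v)\leq6$. The perfect group $P$ preserves $\{\pm v\}$, so it fixes $v$ and
$u$. Thus $L=\Lambda^P$ is an $\S$-lattice, and it remains to see that no $\S$-lattice is initial.

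Let $S$ be $E_6^*(3)$ or $A_4^*(5)$, and let $p=3$ or $5$ accordingly. For a subdiagram $J$ of the
Dynkin diagram, let $S_J$ be the span of the fundamental weights outside $J$. It is the sublattice
of $S$ fixed by the parabolic subgroup $W_J$, and also the one fixed by a Coxeter element of
$W_J$. So no $S_J$ is initial. If $r=\rk S_J$, then $\det S_J=p^{r-1}\det J$. Consider the
following cases.
$$\begin{array}{l|cccccccc|ccc}
&\multicolumn{8}{c|}{E_6^*(3)}&\multicolumn{3}{c}{A_4^*(5)}\\
J&\emptyset&A_2&A_3&A_4&D_4&2A_2&A_5&D_5&\emptyset&A_1&2A_1\\ \hline
\det S_J&243&81&36&15&12&27&6&4&125&50&20
\end{array}$$
Write a vector of $S_J$ as $v+2u$ with $u$, $v\in S$ and $(v,v)\leq6$. Then $W_J$ preserves
$\{\pm v\}$, so either it fixes $v$, or $v$ is a nonzero multiple of a simple root of $J$. The
latter is impossible for $E_6^*(3)$, because $J$ has no isolated node. It is impossible for
$A_4^*(5)$, because such multiples have norm at least $10$. Hence each $S_J$ is an $\S$-lattice.
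Together with $0$, these are twelve pairwise non-isometric $\S$-lattices, so they represent all
the orbits. \qed

\medskip

From now on $G\subseteq\Gamma$. Let $R$ be the largest solvable normal subgroup of $G$. It
contains $G\cap2^{12}$, so $G/R$ is a quotient of $\bar G$. Every nonabelian simple group has
order divisible by a prime $p\geq5$. For primes $p$, $q\geq5$, the order of $M_{24}$ is not
divisible by $p^2$, and $M_{24}$ has no element of order $pq$. Hence the socle of $G/R$ is a
simple group $T$. Since ${\rm Out}(T)$ is solvable, $T=PR/R$.

Put $Y=V^R$, so that $Y^T=L\otimes\Q\neq0$. The preimage in $G$ of a solvable subgroup of $T$ is
solvable. By Lemma~\ref{perfect}, the $T$-module $Y$ therefore satisfies the hypothesis of
Lemma~\ref{modules}.

\begin{prop}\label{simple}
The group $P$ is isomorphic to $T$.
\end{prop}

\pf Lemma~\ref{modules} gives $\dim Y\geq10$, and $\dim Y\geq14$ unless $T$ is $A_5$ or $A_6$. On
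the other hand,
$$\dim Y=\frac1{|R|}\sum_{g\in R}\tr g\leq 8+\frac{16}{|R|}.$$
So $|R|\leq8$, and $|R|\leq2$ unless $T$ is $A_5$ or $A_6$. Groups of order at most $8$ have no
automorphism of order $5$. It follows that the perfect group $P$ centralizes $R$, and is a central
extension of $T$ by $Z=P\cap R$. Suppose that $Z\neq1$.

If $z\in Z$ has order $3$, then $T=A_6$, since the multiplier of $A_5$ has order $2$. From
$\dim V^z\geq10$ we get $\tr z=6$. The group $P$ permutes the six fixed points and the six
$3$-cycles of $\bar z$, so $V^z$ is a sum of two $6$-dimensional submodules. It cannot contain
$\m9$, a contradiction.

Thus $Z=\langle z\rangle$ has order $2$. Let $V_\pm$ be the eigenspaces of $z$. As
$Y\subseteq V_+$, the dimension of $V_+$ is $16$ or $12$. Hence $T$ is alternating or $L_2(7)$.

\smallskip

\emph{Case 1: $T$ is alternating.} Then $P$ contains $SL_2(5)$ with center $Z$. The faithful
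irreducible characters of $SL_2(5)$ have degrees $2$, $2$, $4$, $6$. They are all quaternionic,
and the first two are Galois conjugate. Consequently, if $\dim V_-=8$, an element $g$ of order $5$
has trace $-2$ on $V_-$. Then $\tr zg=4+2\cdot2=8$, although $\bar z\bar g$ has at most four fixed
points. If $\dim V_-=12$, an element of order $3$ has trace $0$ on $V_-$. In this case $T$ is
$A_5$ or $A_6$. Since $\m9$ restricts to $\m4+\m5$, the $A_5$-module $V_+$ is
$3\cdot\m1+\m4+\m5$. The element of order $3$ then has trace $3$ on $V$, which is impossible.

\smallskip

\emph{Case 2: $T=L_2(7)$.} Here $|R|=2$, $V_+=3\cdot\m1+\m6+\m7$ and $\rk L=3$. As $P$ is
perfect, it has no invariant line in $V_-$. The transitive actions of $T$ of degree at most $8$
have degree $1$, $7$ or $8$. So whenever $P$ permutes eight lines spanning $V_-$, it does so
transitively.

Suppose that $\bar z=1$. Then $z=\varepsilon_\O$ for an octad $\O$, and $\bar P\cong T$ is
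transitive on $\O$. An involution of $\bar P$ has no fixed point in $\O$, and it has trace
$3+2-1=4$ on $V_+$. It must therefore have eight fixed points outside $\O$, some with negative
sign. So there is a twisted orbit outside $\O$, necessarily of length at least $7$, and $L$ is
supported on at most nine points. The codewords avoiding these points form a space of dimension at
least $3$. Thus $|G\cap2^{12}|\geq8$, contrary to $|R|=2$.

Suppose that $\bar z\neq1$. Its fixed points form an octad $\O$, and its eight $2$-cycles give
eight lines spanning $V_-$. Hence $P$ is transitive on the $16$ points outside $\O$. This orbit is
untwisted, because its stabilizers have odd order $21$. Since $\rk L=3$, the octad consists of two
untwisted orbits, of lengths $1$ and $7$. By Lemma~\ref{untwist} we may assume that
$P\subseteq M_{23}$. Then $G$ is the subgroup of $M_{24}$ preserving each of the three orbits. It
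contains the pointwise stabilizer $2^4$ of $\O$ as a normal subgroup, again contrary to $|R|=2$.
\qed

\begin{prop}\label{mathieu}
The group $P$ is conjugate to a subgroup of $M_{23}$, and $T\not\cong L_2(11)$.
\end{prop}

\pf We have $P\cong\bar P\cong T$, and $V$ contains the module given in Lemma~\ref{modules}. We
verify the hypotheses of Lemma~\ref{untwist}.

Let $T=A_5$ and $V=a\m1+b\m4+c\m5+d\m{6'}$, with $b$, $c\geq1$. The dimension and the trace at an
element of order $5$ give $b+c+d=4$ and $a=4+b-d$. An element of order $3$ then has trace $3b$, so
$b=2$. An involution has trace $8-4d$ with $d\leq1$, so $d=0$. Thus
\begin{equation}\label{a5}
V=6\cdot\m1+2\cdot\m4+2\cdot\m5.
\end{equation}

Let $T=A_6$. The restriction of $V$ to $A_5$ contains $\m4+\m5$, so it is~(\ref{a5}). This
excludes the constituents $\m{10}$ and $\m{16}$, whose restrictions contain $\m{6'}$. Suppose that
$V$ has $a$, $b$, $c$ constituents of dimensions $1$, $5$, $9$, where $c\geq1$. Then $a=4+c$ and
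$b=4-2c$. An element of order $4$ has trace $a-b+c=4c$, so $c=1$, $b=2$ and $a=5$.

Let $T=L_2(7)$ and $V=a\m1+b\m6+c\m7+d\m8+e\m{6'}$, with $b$, $c\geq1$. An element of order $7$
gives $b+c+d+e=3$ and $a=3+b+e-d$. An element of order $3$ has trace $6-3d$ with $d\leq1$, so
$d=0$. An involution then has trace $4b$, so $b=2$ and $V=5\cdot\m1+2\cdot\m6+\m7$.

Let $T=M_{11}$. Then $V=3\cdot\m1+\m{10}+\m{11}$.

In these four cases, the elements of order $2$, $4$, $8$ have traces $8$, $4$, $2$, as far as they
occur. These are the largest possible numbers of fixed points, so no such element negates an
$e_i$, and no orbit is twisted. There are $6$, $5$, $5$, $3$ orbits respectively, and nontrivial
orbits have length at least $5$, $6$, $7$, $11$. So there is a fixed point.

In the remaining cases, the possible lengths of nontrivial orbits are as follows.
$$\begin{array}{c|c|c|c|c}
A_7&A_8&L_2(11)&L_3(4)&M_{22}\\ \hline
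7,\ 15,\ 21&8,\ 15&11,\ 12&21&22
\end{array}$$
Length $21$ does not occur for $A_7$, since a $3$-cycle would fix $6+3$ points. In every other
case the stabilizer has no subgroup of index $2$, so no orbit is twisted. For $L_2(11)$ we have
$V=3\cdot\m1+\m{10}+\m{11}$, so the orbit lengths are $1$, $11$, $12$. An involution would fix
$1+3+0$ points, which is impossible. The groups $A_7$ and $A_8$ have an orbit of length $15$ by
Lemma~\ref{modules}, and hence a fixed point among the other nine. The groups $L_3(4)$ and
$M_{22}$ visibly have one. \qed

\medskip

As $L=\Lambda^P$, this proves the first assertion of Theorem~\ref{nine}. The next result is the
second.

\begin{prop}\label{unique}
Isomorphic subgroups $T\subseteq M_{23}$, of any of the eight types in Theorem~\ref{nine}, have
$\Co$-conjugate fixed lattices.
\end{prop}

\pf The lattice $\Lambda^T$ depends only on the partition of $\Omega$ into $T$-orbits. For
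$M_{22}$ and $L_3(4)$ the orbit lengths are $(1^2,22)$ and $(1^3,21)$, and $M_{24}$ is
$5$-transitive. The subgroups $A_8$ and $M_{11}$ each form one conjugacy class in $M_{23}$, by the
lists of maximal subgroups of $M_{23}$ and $M_{22}$.

The permutation character of $M_{23}$ depends only on element orders. Hence for $A_5$, $A_6$ and
$L_2(7)$ the module $V$ decomposes as in the previous proof, and $A_7$ has four orbits. Comparing
with the transitive permutation characters leaves these orbit lengths:
$$\begin{array}{l|l|l}
T&\hbox{standard}&\hbox{other}\\ \hline
A_5&(1^4,5,15)&(1^3,5,6,10),\quad(1^2,5^2,6^2),\quad(1^4,10^2)\\
A_6&(1^3,6,15)&(1^2,6^2,10)\\
A_7&(1^2,7,15)&\\
L_2(7)&(1^3,7,14)&(1^2,7^2,8)
\end{array}$$
The shape $(1^4,10^2)$ is impossible. The four fixed points determine a sextet, and an orbit of
length $10$ would map onto its other five tetrads, whereas $A_5$ is primitive on $10$ points.

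So $T$ has an orbit $\Delta$ of length $5$, $6$, $7$, $7$ in the four rows. We claim that any such
orbit lies in an octad $\O$. This is clear for length $5$. If a $6$-set $\Delta$ lies in no octad,
the six octads through its $5$-subsets divide $\Omega\setminus\Delta$ into six triples. These are
permuted transitively by $T$, although $T$ has a fixed point. An orbit of length $7$ is a cycle of
an element of order $7$. Since $759\equiv3\pmod7$, this element fixes at least three octads. Each
contains one of its three $7$-cycles, and no two contain the same one. The claim follows.

The octad $\O$ is unique, hence $T$-invariant, and $T$ fixes the at most three points of
$\O\setminus\Delta$. This excludes $(1^2,5^2,6^2)$.

The three remaining nonstandard shapes are removed by a change of frame. Put
$X=\Omega\setminus\O$. The $48$ vectors
$$\pm(2e_\O-8e_i)\quad(i\in\O),\qquad 2\varepsilon_ce_X\quad(c\in\C,\ c\subseteq X)$$
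have norm $8$. They are congruent modulo $2\Lambda$, because
$$(2e_\O-8e_i)-2\varepsilon_ce_X=2\varepsilon_{X+c}(e_\Omega-4e_i).$$
So they form a $T$-invariant frame. The group $T$ fixes $2e_X$ and the vectors $2e_\O-8e_i$ with
$i\in\O\setminus\Delta$. For the shape $(1^2,7^2,8)$ it also fixes $2\varepsilon_ce_X$, where $c$
is the octad through the second orbit of length $7$; this octad is disjoint from $\O$ because
$|c\cap\O|$ is even and at most $1$. Thus $A_5$, $A_6$, $L_2(7)$ fix at least $4$, $3$, $3$ pairs
of vectors in the new frame.

Move this frame to the standard one. The traces of the $2$-elements of $T$ are unchanged, so there
is again no twisted orbit. By Lemma~\ref{untwist}, $T$ is conjugate to a subgroup of $M_{23}$ with
at least $4$, $3$, $3$ fixed points respectively. Its shape is therefore the standard one.

For $A_n$, a standard partition is given by an octad, $8-n$ points in it, and one point outside.
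For $L_2(7)$ it is given by an octad, one point in it, and two points outside. The group $M_{24}$
is transitive on the configurations of each kind. Indeed, the octad stabilizer $2^4{:}A_8$ induces
$A_8$ on $\O$ with a kernel that is transitive on $X$, and its subgroup $2^4{:}A_7$ is
$2$-transitive on $X$. \qed

\section{The $290$ orbits}\label{count}

Table~\ref{start} lists the nine starting lattices. Each consists of the vectors of $\Lambda$ that
are constant on the orbits of $T$. The last row gives the entry of~\cite{HM}, Table~1, whose
stabilizer is a subgroup of $M_{23}$ isomorphic to $T$.

\begin{table}[h]
\caption{The starting lattices $\Lambda^T$.}\label{start}
{\footnotesize
$$\begin{array}{l|ccccccccc}
T&1&A_5&A_6&L_2(7)&L_3(4)&A_7&M_{22}&A_8&M_{11}\\ \hline
\hbox{orbits}&1^{24}&1^4,5,15&1^3,6,15&1^3,7,14&1^3,21&1^2,7,15&1^2,22&1,8,15&1,11,12\\
\hbox{rank}&24&6&5&5&4&4&3&3&3\\
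\hbox{no.}&1&44&72&77&102&108&165&175&182
\end{array}$$}
\end{table}

We now state the machine result on which we depend. It is the outcome of (II), that is, of
Steps~2--4 in Section~3 of~\cite{HM}.

\begin{comp}[H\"ohn--Mason]\label{closure}
The fixed-point sublattices $L_1,\ldots,L_{290}$ in Table~1 of~\cite{HM} have the following
properties.
\begin{itemize}
\itemsep0em
\item[(a)] The pairs $(L_i,L_i^\perp)$ are pairwise non-isometric.
\item[(b)] For each column of Table~\ref{start}, some $L_i$ is the fixed lattice of a subgroup of
$M_{23}$ isomorphic to $T$.
\item[(c)] If $g\in\Co$ stabilizes $L_i$, then $(L_i^g)^\perp$ is isometric to some $L_j^\perp$.
\end{itemize}
\end{comp}

These are assertions about $290$ explicitly given lattices, and they can be tested without knowing
how the list was found. In (c), one $g$ is needed for each conjugacy class of the group induced on
$L_i$. We do not have a proof of (c) by hand.

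\medskip

\noindent{\bf Proof of Theorem~\ref{main}:\ } By (a), the $L_i$ lie in distinct orbits. We show by
induction on the corank that every fixed-point sublattice $L$ is conjugate to one of them. If $L$
is initial, this follows from Theorem~\ref{nine} and (b). Otherwise $L=M^g$, where $M$ is a
fixed-point sublattice of larger rank and $g$ stabilizes $M$. By induction we may assume that
$M=L_i$. By (c), $L^\perp$ is isometric to some $L_j^\perp$, and by Theorem~\ref{rigid}, $L$ is
conjugate to $L_j$. \qed

\end{document}
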